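# Superposition of causal structures as a universal resource: optimal cost and an unbounded advantage over entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosal, Ghosal, Das and Maity showed that a superposition of $m$ causal structures allows separated parties to implement every operation on $\mathbb C^m\otimes\mathbb C^d$ for $m\le4$. They conjectured the same for all $m$, and proposed that this resource is independent of entanglement. We prove the conjecture, show that its cost is optimal, and extend universality to any number of parties. Their protocols can all be reproduced with one maximally entangled state of rank $m$ per use, but we prove that the resource itself is stronger by an unbounded amount. One use of two superposed causal orders, with classical messages only, measures a complete basis of $\mathbb C^{2d}\otimes\mathbb C^{2d}$ exactly. In a definite causal structure, with any number of rounds and entanglement of Schmidt rank $o(d)$, the basis state is identified with probability at most $1/2+o(1)$. Thus a resource that creates at most one ebit replaces $\log_2 d-O(1)$ ebits, as many as teleportation requires. For $N$ parties and $N$ orders the bound becomes $1/N+o(1)$, the smallest value possible.

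## I. Introduction

If a gravitating mass is in a superposition of positions, the clocks near it run at superposed rates, and the order of two events can be indefinite [1,2]. Coherent control of order, first studied through the quantum switch [3], has many uses in information processing [4].

Ghosal *et al.* [5] asked what such an indefinite causal structure (ICS) offers to parties restricted to local operations and classical communication (LOCC). Writing $m$-ICS for a superposition of $m$ causal orders, they proved that two uses of $m$-ICS implement every operation on $\mathbb C^m\otimes\mathbb C^d$ for $m=2,3,4$. They conjectured this for every $m\le d$, and left open the multipartite case and the quantification of the resource. They also argued that ICS is independent of entanglement, because no maximally entangled state appears during their protocol.

Related work shows that classical communication without a definite order goes beyond LOCC. Communication with causal loops gives all separable operations [6], and a logically consistent noncausal process implements the three-qubit SHIFT measurement [7]. Closest to our work, Steffinlongo and Dourdent [8] implemented that measurement, and a class of other multiqubit measurements, with a superposition of classical communications. However, one ebit also suffices for the SHIFT measurement. The exponential advantage of Ref. [9] concerns the number of transmitted qubits, and the trade-off of Ref. [10] compares definite orders with different numbers of rounds. We know of no earlier result showing that a fixed superposition of orders can be worth arbitrarily much entanglement when classical communication is free.

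In this article we settle the conjecture and the question of independence. We first determine the cost of universality, exactly for two parties and within a factor $N$ for $N$ parties. This part is elementary once ICS is related to Greenberger–Horne–Zeilinger (GHZ) states. Our main result is a measurement that needs one use of $N$-ICS, but for which entanglement is asymptotically useless until its local rank is linear in the dimension. It also answers a question of Bandyopadhyay [11] on bases of low Schmidt rank.

Section II contains preliminaries and Sec. III specifies the protocols. Section IV treats universality and Sec. V the separation from entanglement. We conclude in Sec. VI. The appendices prove two uncertainty relations.

## II. Preliminaries

### A. Nonlocal operations and resources

The parties are labelled $0,\dots,N-1$. A resource is *universal* for their joint system if, together with LOCC, it implements every quantum operation on that system [5].

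Let $|\mathrm{GHZ}_m\rangle=m^{-1/2}\sum_{k\in\mathbb Z_m}|k\rangle^{\otimes N}$. We use two standard facts.

**(F1)** LOCC converts $\mathrm{GHZ}_m$ into any normalised state $\sum_k\alpha_k|k\rangle^{\otimes N}$. Party 0 measures with Kraus operators $\sum_k\alpha_k|k\rangle\langle k+u|$, $u\in\mathbb Z_m$, and the others shift their registers by $-u$.

**(F2)** A holder of a coherent copy of $k$ can remove it by measuring in the Fourier basis. Any other holder can undo the resulting phase.

### B. Superposition of space-time geometries

Events are specified by proper times in the laboratories. An agent, Charlie, controls a mass with orthogonal states $|k\rangle$, $k\in\mathbb Z_m$. Each state determines a causal order of the events, consistent with the order inside each laboratory. A state $|k\rangle$ may describe a history of mass positions, and not only a static position.

We adopt the two idealisations of Ref. [5]. Any finite family of causal orders is available, and nothing outside the mass and the parties' systems records when a signal arrived. The decoupling of the clocks is discussed in Ref. [2].

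## III. Protocols with indefinite causal structure

**Definition 1.** A *run of $m$-ICS* has three steps.

1. Charlie prepares $\sum_k\alpha_k|k\rangle$.
2. At each of finitely many events, the local party applies an instrument and broadcasts its outcome. The instrument may depend on which earlier outcomes have arrived and on their values.
3. Charlie performs a rank-one measurement on the mass, which may depend on the outcomes, and announces the result.

In geometry $k$, step 2 is an LOCC instrument with product Kraus operators $\Lambda_{k,\mathbf x}$, where $\mathbf x$ lists the outcome of each event. On the mass and the laboratories together, its Kraus operators are

$$\sum_k|k\rangle\langle k|\otimes\Lambda_{k,\mathbf x}.$$

Different lists $\mathbf x$ never interfere. The messages are therefore classical, and the environment may keep a copy of each. This is the superposition of classical communications of Ref. [8], with the mass as control.

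LOCC between runs is free. A sequence of runs of sizes $m_1,\dots,m_R$ has *budget* $M=m_1\cdots m_R$.

**Lemma 1.** *For a protocol of budget $M$:*

*(i) every Kraus operator is a sum of at most $M$ product operators;*

*(ii) there is an LOCC protocol that, on every input, gives each outcome with at least $1/M$ times its original probability.*

*Proof.* If Charlie's effect is $|e_y\rangle\langle e_y|$, a run has Kraus operators $G=\sum_k\alpha_k\langle e_y|k\rangle\Lambda_{k,\mathbf x}$. By the Cauchy–Schwarz inequality,

$$G\rho G^\dagger\le m\sum_k|\alpha_k|^2\,|\langle e_y|k\rangle|^2\,\Lambda_{k,\mathbf x}\,\rho\,\Lambda_{k,\mathbf x}^\dagger .$$

The sum describes an LOCC protocol: draw $k$, act in geometry $k$, and draw $y$. Composing the runs gives both claims. ∎

Call a run *silent* if all its instruments are isometries, so that a signal conveys only its arrival. The protocols of Ref. [5] consist of silent runs and LOCC.

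**Proposition 1.** *One silent run of $m$-ICS, followed by LOCC, produces $\mathrm{GHZ}_m$. Conversely, LOCC with one copy of $\mathrm{GHZ}_m$ simulates every silent run of $m$-ICS.*

*Proof.* Give party 0 events $X_1,\dots,X_{m-1}$ and each party $j\ge1$ one event $Y_j$. In geometry $k$, let every $Y_j$ follow the first $k$ events of party 0 and precede the rest. For two parties these are the orders used in Ref. [5].

Party $j$ shifts an ancilla $|0\rangle$ by the number of signals received from party 0, obtaining $|k\rangle$. Party 0 starts from $|m-1\rangle$ and subtracts one at each of her events that the signal from $Y_1$ has reached, also obtaining $|k\rangle$. With uniform amplitudes the state is

$$m^{-1/2}\sum_k|k\rangle_{\rm mass}|k\rangle^{\otimes N},\tag{1}$$

and (F2) removes the mass.

Conversely, a silent run applies a product of local isometries controlled on $k$. The parties prepare $\sum_k\alpha_k|k\rangle^{\otimes N}$ by (F1) and apply their controlled isometries. All but party 0 remove their copies by (F2), and party 0 performs Charlie's measurement. ∎

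**Remark 1.** Silent runs are thus interchangeable with entanglement, whether or not a maximally entangled state appears during the protocol. Any separation of the two resources must use the contents of the messages.

## IV. Indefinite causal structure as a universal resource

**Theorem 1.** *Let the local dimensions be $d_0\ge d_1\ge\dots\ge d_{N-1}$, and put $\Delta=\prod_{j\ge1}d_j^2$. A sequence of runs with budget $M$ is universal if $M\ge\Delta$, and only if $M\ge\Delta/N$. For $N=2$ it is universal if and only if $M\ge d_1^2$.*

*Proof.* By Proposition 1 the runs produce $\bigotimes_i\mathrm{GHZ}_{m_i}=\mathrm{GHZ}_M$. If $M\ge\Delta$, (F1) converts this into $\mathrm{GHZ}_\Delta=\bigotimes_{j\ge1}\mathrm{GHZ}_{d_j^2}$. By (F2), the $j$th factor becomes two maximally entangled pairs of rank $d_j$ between parties 0 and $j$. Every system is then teleported to party 0 and, after the operation, teleported back [12].

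For $N=2$, consider swapping party 1's system with a $d_1$-dimensional subspace of party 0's system. If each input is maximally entangled with a local reference, the swap turns a product state into a state of Schmidt rank $d_1^2$. Lemma 1(i) gives $M\ge d_1^2$.

For general $N$, universality and Lemma 1(i) make every unitary a sum of $M$ product operators. Such sums lie in a complex algebraic variety of dimension at most $M\sum_jd_j^2\le MNd_0^2$. No nonzero polynomial in the matrix entries vanishes on all unitaries, so this variety is the whole matrix space, of dimension $d_0^2\Delta$. Hence $M\ge\Delta/N$. ∎

**Corollary 1.** *For $d'\le d$, two runs of $m$-ICS are universal for $\mathbb C^{d'}\otimes\mathbb C^d$ if and only if $m\ge d'$. Moreover, $\lceil\log_2\Delta\rceil$ runs of 2-ICS are universal for any multipartite system.*

The first statement proves the conjecture of Ref. [5] and shows that it is optimal.

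## V. Indefinite causal structure as an independent resource

Each party now holds a *flag* $\mathbb C^N$ and a *data* system $\mathbb C^d$. Fix unitaries $U_a$ on $\mathbb C^d$, $a\in\mathbb Z_d$. For $z\in\mathbb Z_N$ and $\mathbf a\in\mathbb Z_d^N$, define the data state

$$|\phi_{z,\mathbf a}\rangle=|a_z\rangle_z\otimes\bigotimes_{j\ne z}U_{a_z}|a_j\rangle_j .$$

Party $z$ can read her value directly, and this value is the key to all the others, as in information locking [13]. For fixed $z$ these states form an orthonormal basis. With $\omega=e^{2\pi i/N}$, put

$$|v_{s,\mathbf c,\mathbf a}\rangle=\frac1{\sqrt N}\sum_z\omega^{sz}\,|z+c_0,\dots,z+c_{N-1}\rangle\,|\phi_{z,\mathbf a}\rangle,\tag{2}$$

where $s\in\mathbb Z_N$, $\mathbf c\in\mathbb Z_N^N$ and $c_0=0$. These $(Nd)^N$ states form an orthonormal basis of the whole system.

The task is to identify a uniformly random element of this basis. Let $p(D)$ be the supremum of the success probability over LOCC protocols assisted by a state whose marginal in each of the $N$ laboratories has rank at most $D$. The number of rounds is unrestricted. Helpers without input, such as Charlie, may take part and hold shares of any size.

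**Theorem 2.**

*(a) For any $U_a$, one run of $N$-ICS identifies the state with certainty. Also, $p(1)\ge1/N$ and $p(Nd)=1$.*

*(b) There is an absolute constant $C$ such that, for every $d$, some choice of the $U_a$ gives, for all $N\geq2$ and all $D$,*

$$p(D)\le\frac1N+C\Big(\frac Dd\Big)^{1/6}.$$

*(c) If the bases $\{U_a|b\rangle\}_b$ are mutually unbiased, then $p(D)\le 1/N+4\sqrt D\,d^{-1/8}$.*

The bases in (c) are known explicitly when $d$ is a prime power [14].

### A. Discrimination with one run

*Proof of Theorem 2(a).* The run begins with the events that produce the state (1), with $m=N$. Charlie does not measure yet.

Next come events in a definite order. Each party $j$ measures and announces the difference $t_j$ between her flag and her copy of $k$. She then resets the copy, which is a function of her flag and $t_j$. The announcements reveal $c_j=t_j-t_0$, and each party shifts her flag by $-c_j$. With $t=t_0$, the state is proportional to

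$$\sum_z\omega^{sz}\,|z-t\rangle_{\rm mass}\,|z\rangle^{\otimes N}|\phi_{z,\mathbf a}\rangle .$$

Then come $N$ successive blocks of events, labelled by $b\in\mathbb Z_N$, each with one event per party. In geometry $k$, the event of party $k+b$ precedes the other events of block $b$. The parties are idle except in block $t$. There each applies the instrument

$$A_x=\sum_z|z\rangle\langle z|\otimes|x\rangle\langle x|W_z^\dagger,\qquad x\in\mathbb Z_d .$$

Here $W_z=U_y$ if an outcome $y$ has arrived from party $z$ in this block, and $W_z=I$ otherwise. This step is a $d$-level version of the conditional measurements in Ref. [8].

In the branch with flags $z$, the geometry is $k=z-t$, so party $z$ acts first. She obtains $a_z$. Every other party $j$ receives $a_z$ and obtains $a_j$. In every branch the outcomes are therefore $\mathbf a$, with amplitude one, and the data end in $|\mathbf a\rangle$.

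The state $\sum_z\omega^{sz}|z-t\rangle_{\rm mass}|z\rangle^{\otimes N}$ remains. The mass and the flags are measured in the Fourier basis, and the outcomes sum to $s$ modulo $N$.

Without any resource, the parties can measure the flags, read $\mathbf a$ and guess $s$. This gives $p(1)\ge1/N$.

With $\mathrm{GHZ}_N\otimes\mathrm{GHZ}_d$, they find $\mathbf c$ as above, using the first factor in place of the copies of $k$. Let $g$ label the second factor. Controlled on her flag $z$, party $j$ measures and announces $y_j=g+a_j$ if $z=j$, and announces a uniformly random $y_j$ otherwise. Every string $\mathbf y$ has the same amplitude in all branches. Each party can now compute $a_z=y_z-g$ coherently and read her data. Once $\mathbf a$ is public, they reset their copies of $g$ and measure the flags in the Fourier basis. Hence $p(Nd)=1$. ∎

### B. The bound for a definite causal structure

To learn $s$, the parties must find $\mathbf a$ without revealing $z$. We show that in a definite causal structure the first value to be exposed is almost always $a_z$, so the order of exposure reveals $z$. Arguments about who learns first are familiar from fair coin flipping [15].

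Revealing $\mathbf c$ can only help, so we take $\mathbf c=0$. By convexity, we take the resource to be a pure state $\Omega$.

An LOCC protocol is a finite tree in which one participant moves at each internal node. A node $\tau$ has a product effect $E_\tau=\bigotimes_iE^i_\tau$. The mover's factor *splits*, meaning that it equals the sum of its values at the children. The other factors are unchanged. Each leaf $\ell$ carries a guess $(\hat s(\ell),\hat{\mathbf a}(\ell))$. Our bounds do not depend on the tree, so they also hold for limits of such protocols.

Let $P_z$ be the joint distribution of $\mathbf a$ and the path through the tree, when $\mathbf a$ is uniform and the input is $|z\rangle^{\otimes N}|\phi_{z,\mathbf a}\rangle$.

Fix $z$. Let $\mathcal R$ be the support of $\Omega$ outside laboratory $z$, so that $\dim\mathcal R\le D$. Define positive operators on $\mathcal R$ by

$$\sigma_\tau(a)=\operatorname{tr}_z\big[(\langle z,a|E_\tau^z|z,a\rangle\otimes I)\,|\Omega\rangle\langle\Omega|\big],$$

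where $|z,a\rangle$ refers to party $z$'s flag and data. They have unit trace at the root, split when $z$ moves, and are otherwise unchanged.

The next lemma builds a short list of the values that party $z$ has exposed. Its reference weights follow a mixture of the values not yet exposed, as in prediction with specialist experts [16].

**Lemma 2.** *Let $L\ge1$. There are numbers $r_\tau\ge0$, sets $S_\tau\subseteq\mathbb Z_d$ and positive operators $\tilde\sigma_\tau(a)$ on $\mathcal R$ with the following properties.*

1. *At the root, $r=1$, $S=\emptyset$ and $\tilde\sigma(a)=\sigma(a)$. They change only when $z$ moves. Then $r$ and $\tilde\sigma(a)$ split, and $S$ can only grow.*
2. *$|S_\tau|\le d/L$.*
3. *$\operatorname{tr}\tilde\sigma_\tau(a)\le Lr_\tau$ for every $a$, and $\tilde\sigma_\tau(a)\ge\sigma_\tau(a)$ for $a\notin S_\tau$.*

*Proof.* We work from the root, maintaining properties 2 and 3 together with

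$$w_\tau:=\sum_{a\notin S_\tau}\operatorname{tr}\sigma_\tau(a)\le(d-L|S_\tau|)\,r_\tau .\tag{3}$$

Suppose $z$ moves at $\tau$. For each child $\nu$, put $w'_\nu=\sum_{a\notin S_\tau}\operatorname{tr}\sigma_\nu(a)$, so that $\sum_\nu w'_\nu=w_\tau$. Define

$$r_\nu=r_\tau w'_\nu/w_\tau,\qquad S_\nu=S_\tau\cup\{a:\operatorname{tr}\sigma_\nu(a)>Lr_\nu\}.$$

If $w_\tau=0$, divide $r_\tau$ equally instead.

In both cases $w'_\nu\le(d-L|S_\tau|)r_\nu$. Each new member of $S_\nu$ removes more than $Lr_\nu$ from $w'_\nu$, so (3) holds at $\nu$. If $r_\nu>0$, this implies property 2. If $r_\nu=0$, then $w'_\nu=0$ and $S_\nu=S_\tau$.

Now fix $a$. Let $\sigma'_\nu=\sigma_\nu(a)$ if $a\notin S_\nu$, and $\sigma'_\nu=0$ otherwise. Then

$$Z=\tilde\sigma_\tau(a)-\sum_\nu\sigma'_\nu\ge0,\qquad h_\nu=Lr_\nu-\operatorname{tr}\sigma'_\nu\ge0,$$

and $h=\sum_\nu h_\nu\ge\operatorname{tr}Z$. Set $\tilde\sigma_\nu(a)=\sigma'_\nu+(h_\nu/h)Z$, omitting the last term if $h=0$. These operators sum to $\tilde\sigma_\tau(a)$ and satisfy property 3. ∎

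Write $S^z_\tau$ for the list of party $z$. Given $\mathbf a$ and a leaf, let $\theta_z$ be the depth of the first node on the path at which $a_z\in S^z_\tau$. Put $\theta_z=\infty$ if there is no such node.

For $T\subseteq\mathbb Z_d$, let $Q_a^T=\sum_{b\in T}U_a|b\rangle\langle b|U_a^\dagger$. We need an uncertainty relation of the form

$$\sum_a\rho_a\otimes Q_a^T\le\beta_1\sum_a\rho_a\otimes I+\Big(\beta_2\lambda+\beta_3\sum_a\operatorname{tr}\rho_a\Big)I .\tag{4}$$

It must hold whenever $|T|\le d/L+1$ and the $\rho_a$ are positive operators, on a space of dimension at most $D$, with traces at most $\lambda$.

**Lemma 3.** *If (4) holds, then for all $j\ne z$,*

$$P_z\big(\hat a_j=a_j\text{ and }\theta_j\le\theta_z\big)\le\varepsilon:=\beta_1+\beta_2LD/d+\beta_3D .$$

*Proof.* Define $B_\tau\ge0$ on $\mathcal R\otimes\mathbb C^d$ from $\bigotimes_{i\ne z}E^i_\tau$ as follows. Take the expectation of every flag in $|z\rangle$, take the normalised trace over the data of the parties other than $z$ and $j$, and compress the resource to $\mathcal R$. Those data are maximally mixed on average, so

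$$P_z(a_z=a,\,a_j=b,\,\tau)=d^{-2}\operatorname{tr}\big[B_\tau\big(\sigma_\tau(a)\otimes Q_a^{\{b\}}\big)\big].\tag{5}$$

At the root $B=I$, with trace at most $Dd$. It splits when someone other than $z$ moves, and is otherwise unchanged. Hence any expression bilinear in $B_\tau$ and $\tilde\sigma_\tau(a)$, or in $B_\tau$ and $r_\tau$, splits at every node.

Let $T_\tau=S^j_\tau$ at internal nodes and $T_\ell=S^j_\ell\cup\{\hat a_j(\ell)\}$ at leaves. These sets grow along paths and have at most $d/L+1$ elements.

The event in the lemma implies that some node of the path has $a_j\in T_\tau$ and $a_z\notin S^z_\tau$. If $\theta_j$ is finite, take the node at that depth: it results from a move of $j$, which leaves $S^z$ unchanged. Otherwise $\theta_z=\infty$ too, and we take the leaf.

For each $(a,b)$, sum (5) over the first such nodes. At these nodes we may replace $\sigma$ by the larger $\tilde\sigma$, and then split down to the leaves. All these leaves satisfy $b\in T_\ell$. The probability is therefore at most

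$$d^{-2}\sum_\ell\operatorname{tr}\Big[B_\ell\sum_a\tilde\sigma_\ell(a)\otimes Q_a^{T_\ell}\Big].$$

Apply (4) at each leaf with $\lambda=Lr_\ell$. Splitting gives

$$\sum_\ell\operatorname{tr}[B_\ell(\tilde\sigma_\ell(a)\otimes I)]=d,\qquad\sum_\ell r_\ell\operatorname{tr}B_\ell\le Dd,\qquad\sum_\ell\operatorname{tr}\tilde\sigma_\ell(a)\operatorname{tr}B_\ell\le Dd .$$

Summing the first and third relations over $a$ yields the bound $\varepsilon$. ∎

*Proof of Theorem 2(b) and (c).* Put $p_z(\ell)=P_z(\hat{\mathbf a}(\ell),\ell)$, so that $\sum_\ell p_z(\ell)\le1$. The triangle inequality for the seminorm $\|E_\ell^{1/2}\,\cdot\,\|$, applied to (2), bounds the success probability by

$$\frac1{N^2}\sum_\ell\Big(\sum_z\sqrt{p_z(\ell)}\Big)^2\le\frac1N+\max_{j\ne z}\sum_\ell\sqrt{p_z(\ell)\,p_j(\ell)} .$$

Fix $j\ne z$, and divide the leaves according to whether $\theta_j\le\theta_z$ for the values $\hat{\mathbf a}(\ell)$. By Lemma 3, the first class has $p_z$-weight at most $\varepsilon$. By the same lemma with $j$ and $z$ exchanged, the second has $p_j$-weight at most $\varepsilon$. The Cauchy–Schwarz inequality on each class gives

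$$p(D)\le 1/N+2\sqrt\varepsilon .\tag{6}$$

For (b), we may assume $\gamma=D/d\le1$. Appendix A provides an absolute constant $K$ and unitaries for which (4) holds with

$$(\beta_1,\beta_2,\beta_3)=(2\delta,\,4K/\delta,\,0)\quad\text{whenever}\quad\delta\ge2K\Big(\frac1L+\frac{D+1}d\Big).$$

Choose $L=\gamma^{-1/3}$ and $\delta=6K\gamma^{1/3}$. Then $\varepsilon\le(12K+1)\gamma^{1/3}$, and (6) proves (b).

For (c), Appendix B gives (4) with $(\beta_1,\beta_2,\beta_3)=\big(0,\,1,\,(d/L+1)/\sqrt d\big)$. Choosing $L=d^{3/4}$ gives $\varepsilon\le3Dd^{-1/4}$, and (6) proves (c). ∎

### C. Consequences

For $N=2$, every state in (2) has Schmidt rank two and exactly one ebit. By Lemma 1(i), a run of 2-ICS creates at most one ebit from a product state.

**Corollary 2.** *There is a basis of $\mathbb C^{2d}\otimes\mathbb C^{2d}$, made of Schmidt-rank-two states, that one run of 2-ICS discriminates perfectly. Under LOCC, success probability $1/2+\eta$ requires Schmidt rank at least $(\eta/C)^6d$. Perfect discrimination with a pure resource of any rank requires entanglement entropy at least $(1/4-o(1))\log_2d$.*

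*Proof.* Only the last claim needs an argument. Let the resource have entropy $H$. Its $i$th largest squared Schmidt coefficient is at most $1/i$, so those beyond the first $D$ have total weight at most $H/\log_2D$. Truncating them changes the success probability by at most the square root of this weight. Taking $D=\lceil d/\log_2d\rceil$ in Theorem 2(b) gives $1\le1/2+o(1)+\sqrt{H/\log_2D}$. ∎

Bandyopadhyay [11] asked whether an entangled basis whose largest Schmidt rank is $n$ can always be discriminated with a maximally entangled state of rank $n$. Corollary 2 shows that it cannot. Already for $n=2$, the required rank can be linear in the local dimension.

**Corollary 3.** *For the basis of Theorem 2(b), a protocol of budget $M$, assisted by entanglement of local rank $D$, succeeds with probability at most $M/N+MC(D/d)^{1/6}$.*

*Proof.* Combine Lemma 1(ii) with Theorem 2(b). ∎

Thus, for fixed $N$, entanglement of rank $o(d)$ cannot make up for even one missing geometry.

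**Remark 2.** Theorem 2 is extremal in two respects. By Lemma 1(ii), LOCC wins with probability at least $1/N$ any discrimination task that one run of $N$-ICS wins with certainty. And by teleportation, no bipartite measurement needs a Schmidt rank larger than the local dimension.

## VI. Conclusion and Discussion

Indefinite causal structure is universal for every finite dimension and every number of parties. When its signals carry no content, it is equivalent to GHZ entanglement. When they carry classical outcomes, two superposed orders can replace as much entanglement as teleportation requires, up to an additive constant in ebits. The reason is that the parties can exchange locked values without fixing who spoke first. This gives a precise meaning to the independence proposed in Ref. [5].

These results hold within the idealised model of Sec. II B. We have not constructed explicit metrics for the required orders. If the arrival times of the signals were recorded, the branches would decohere, both here and in Ref. [5].

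Several questions remain. For $N\ge3$ the bounds of Theorem 1 differ by a factor $N$. The bases that attain the optimal threshold are random, while our explicit ones give only $\frac14\log_2d-O(1)$ ebits. We have not optimised the exponent $1/6$ or the constant $C$. It would also be interesting to know whether a unitary gate can show a similar separation.

## Appendix A: Uncertainty relation for random bases

The method follows the use of measure concentration for locking [13]. The counting step is an analytic analogue of a subspace design [17].

We use the following result of Meckes and Meckes [18]. Let $F$ be a real function of independent Haar-random $d\times d$ unitaries that is 1-Lipschitz for the $\ell_2$-sum of the Hilbert–Schmidt distances. Then

$$\Pr[F\ge\mathbb EF+u]\le e^{-du^2/12}\qquad(u>0).\tag{A1}$$

**Lemma 4.** *With $K=2080$, for every $d$ there are unitaries $U_a$ such that, for all $J,T\subseteq\mathbb Z_d$ and every projector $\Pi$ of rank $n\ge1$,*

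$$\sum_{a\in J}\|Q_a^T\Pi\|^2\le K\Big(|J|\,\frac{|T|+n}d+n\Big).\tag{A2}$$

*Proof.* Choose the $U_a$ independently from the Haar measure. Fix nonempty $J,T$ and a $d\times n$ matrix $X$ with operator norm $\|X\|\le1$.

Take $1/4$-nets of the unit spheres of $\mathbb C^T$ and $\mathbb C^n$, containing at most $9^{2(|T|+n)}$ pairs $(x,y)$. Then

$$\|Q_a^TX\|\le2\max_{x,y}\operatorname{Re}\langle x|U_a^\dagger X|y\rangle .$$

Each term in the maximum has mean zero and is 1-Lipschitz. Applying (A1) with a union bound and integrating the tail gives

$$\mathbb E\|Q_a^TX\|^2\le\frac{48}d\big[2(|T|+n)\ln9+1\big]\le260\,\frac{|T|+n}d .$$

The function $F(X)=\big(\sum_{a\in J}\|Q_a^TX\|^2\big)^{1/2}$ is 1-Lipschitz in the unitaries, because $\|Q_a^TX\|$ is the norm of the rows of $U_a^\dagger X$ indexed by $T$. By (A1), except with probability $e^{-6dn}$,

$$F(X)\le\sqrt{260\,|J|(|T|+n)/d}+\sqrt{72n}.$$

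Take a $1/2$-net of the operator-norm unit ball, with at most $25^{dn}$ points. The union bound over its points, over $J,T$ and over $n$ gives failure probability at most $\sum_{n\ge1}(100e^{-6})^{dn}<1$.

Since $F$ is a seminorm in $X$, its supremum on the ball is at most twice its maximum on the net. Taking $X$ to be an isometry onto the range of $\Pi$ and squaring gives (A2). ∎

We now derive (4). Let $|T|\le d/L+1$ and $\delta\ge2K\big(1/L+(D+1)/d\big)$. Take a unit vector with Schmidt decomposition

$$|\mu\rangle=\sum_{i\le D}\sqrt{\xi_i}\,|e_i\rangle|f_i\rangle,\qquad\xi_1\ge\xi_2\ge\cdots,$$

and set $\xi_i=0$ beyond its Schmidt rank. Let $\Pi_n$ project onto the span of $f_1,\dots,f_n$, and put

$$J_n=\{a:\|Q_a^T\Pi_n\|^2>\delta\}.$$

These sets increase with $n$. Applying (A2) to $J_n$ gives $\delta|J_n|\le\delta|J_n|/2+Kn$, so $|J_n|\le2Kn/\delta$.

Let $\kappa_a=\xi_n$, where $n$ is the first index with $a\in J_n$, and let $\kappa_a=0$ if there is none. Summation by parts gives

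$$\sum_a\kappa_a=\sum_n(\xi_n-\xi_{n+1})|J_n|\le2K/\delta .$$

For a unit vector $x$ in the first factor, let $\mu_x=(\langle x|\otimes I)|\mu\rangle$. With $n$ as above, decompose $\mu_x=\Pi_{n-1}\mu_x+\mu'$, where $\Pi_0=0$. Then $\|\mu'\|^2\le\xi_n$ and $\|Q_a^T\Pi_{n-1}\|^2\le\delta$. Hence

$$\|Q_a^T\mu_x\|^2\le2\delta\|\mu_x\|^2+2\kappa_a .$$

This also holds when $a$ belongs to no $J_n$.

Sum over the spectral decomposition of each $\rho_a$, and then over $a$:

$$\Big\langle\mu\Big|\sum_a\rho_a\otimes Q_a^T\Big|\mu\Big\rangle\le2\delta\Big\langle\mu\Big|\sum_a\rho_a\otimes I\Big|\mu\Big\rangle+\frac{4K}\delta\lambda .$$

Since $\mu$ was arbitrary, (4) holds with $(\beta_1,\beta_2,\beta_3)=(2\delta,4K/\delta,0)$.

## Appendix B: Uncertainty relation for mutually unbiased bases

Put $q_a=\operatorname{tr}\rho_a\le\lambda$. Since $\rho_a\le q_aI$, the left side of (4) has norm at most $\|\sum_aq_aQ_a^T\|$. This equals the norm of the Gram matrix of the vectors $\sqrt{q_a}\,U_a|b\rangle$, with $a\in\mathbb Z_d$ and $b\in T$.

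The diagonal entries of that matrix are at most $\lambda$. Its off-diagonal entries have modulus at most $\sqrt{q_aq_{a'}/d}$. These bounds form a rank-one matrix of norm $|T|\sum_aq_a/\sqrt d$, which bounds the norm of the off-diagonal part. Therefore

$$\sum_a\rho_a\otimes Q_a^T\le\Big(\lambda+\frac{|T|}{\sqrt d}\sum_a\operatorname{tr}\rho_a\Big)I,$$

which is the form used for Theorem 2(c).
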